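\documentclass[12pt]{amsart}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\numberwithin{equation}{section}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{euscript}

\newcommand{\drop}{\smallsetminus}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\En}{\EuScript{E}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title[Reliability roots]{Reliability roots are dense\\ in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1992, Brown and Colbourn conjectured that the roots of all--terminal
reliability polynomials lie in the unit disc. Roots slightly outside the
disc were found later, leaving open whether the roots are bounded. We show
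that they are dense in the whole complex plane, even for simple cubic graphs.
The proof treats a graph as an electrical network. Away from the roots,
effective resistances must have a half--plane property, and we violate it by
means of the first correction to Kirchhoff's formula. A second construction,
of tree--width three, shows that the largest modulus of a root grows at least
as fast as a power of the number of vertices.
\end{abstract}

\maketitle

\section{Introduction.}

Let $G$ be a connected graph, with multiple edges allowed, and let each edge
fail independently with probability $q$. The probability $\Rel(G;q)$ that the
surviving edges connect all the vertices is the \emph{all--terminal
reliability polynomial} of $G$. Its zeros are the \emph{reliability roots} of
$G$. Apart from $q=1$, they are the reciprocals of the nonzero roots of the
Tutte polynomial on the line $x=1$.

In 1992, Brown and Colbourn \cite{BC} proved that the real reliability roots
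lie in $[-1,0)\cup\{1\}$, and that the closure of the set of all reliability
roots contains the disc $|q|\leq 1$. They conjectured that no root lies
outside this disc. The best known evidence was the following result \cite{W1}.

\begin{THM}[Wagner, 2000]
Every reliability root of a series--parallel graph satisfies $|q|\leq 1$.
\end{THM}

Royle and Sokal \cite{RS} disproved the conjecture in 2004, with roots of
modulus about $1.04$. Brown and Mol \cite{BM} raised this to about $1.113$,
which is the largest value we know of in the literature. They asked whether
the moduli are bounded by a constant, and proved a bound that depends on the
graph.

\begin{THM}[Brown and Mol, 2017]
Every reliability root of a $2$--connected graph with $n$ vertices satisfies
$|q|\leq n-1$.
\end{THM}

We answer their question in the negative, in a strong form. A graph is
\emph{subcubic} if its maximum degree is at most three.

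\begin{THM}\label{main}
For every $g$, the reliability roots of connected subcubic graphs of girth at
least $g$ are dense in $\CC$. So are the reliability roots of connected simple
cubic graphs.
\end{THM}

\noindent
This contrasts with chromatic roots, which are dense in $\CC$ for general
graphs \cite{S2} but are bounded for graphs of bounded degree \cite{S1}.
Our second result shows that Theorem 1.1 fails completely at the next value of
the tree--width, and that no bound of the form $n^{o(1)}$ can replace
Theorem 1.2.

\begin{THM}\label{growth}
\textup{(a)}\ The reliability roots of graphs of tree--width at most three are
dense in $\{q:\ |q|>1\}$.\\
\textup{(b)}\ There is a $\delta>0$ such that, for all large $n$, some
$2$--connected graph of tree--width at most three, with at most $n$ vertices,
has a reliability root with $|q|\geq n^{\delta}$.
\end{THM}

Our starting point is the method of Wagner \cite{W2}: give every edge its own
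complex weight, regard the weighted graph as an electrical network, and locate
zeros by means of the half--plane property of \cite{COSW}. In \cite{W2} this
property is used to exclude zeros. We use it also in the opposite direction,
to produce them. Section 3 shows that at a point which is not a limit of
roots, all effective resistances lie in one half--plane. Kirchhoff's formula
is the leading term of the effective resistance, and it is compatible with
this constraint. In Section 4 we compute the next term, and in Section 5 we
use it to leave the half--plane. Section 6 proves Theorem \ref{growth} and is
independent of Sections 3 to 5.

Several ingredients are borrowed. The calculus of effective weights is
standard \cite{S3}, and was used for reliability roots in \cite{RS,BM}.
Bencs, Piombi and Regts \cite{BPR} relate reliability roots to the sets of
attainable effective weights and to normal families. Generalized theta graphs,
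and the addition of an apex vertex to shift the Potts parameter, come from
Sokal's paper on chromatic roots \cite{S2}; both are used in Section 6.

\section{Electrical Networks and Reliability.}

Let $G=(V,E)$ be a connected graph with complex weights
$\br:=\{\rho_e:\ e\in E\}$, which we call \emph{resistances}. Write
$\br^D:=\prod_{e\in D}\rho_e$ and
$$C_G(\br):=\sum_{D:\ G\drop D\ \mathrm{connected}}\br^D.$$
When all the resistances equal $\rho$ we write $C_G(\rho)$. Then
\begin{equation}\label{rel}
\Rel(G;q)=(1-q)^{|E|}\,C_G\!\left(\frac{q}{1-q}\right).
\end{equation}

A \emph{network} is a connected graph with two distinct terminals $s$ and $t$.
Let $S_G(\br)$ be the sum of $\br^D$ over those $D$ for which $G\drop D$ has
exactly two components, one containing $s$ and the other $t$. The
\emph{effective resistance} of the network is the rational function
$$Z_G:=S_G/C_G.$$
A single edge $e$ has effective resistance $\rho_e$.

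Suppose that an edge $e$ of $G$ is replaced by a network $H$. In every
configuration counted by $C$ or $S$, the surviving part of $H$ is either
connected, or split into two components that separate its terminals. So the
replacement has the effect of setting $\rho_e=Z_H$ and multiplying both $C_G$
and $S_G$ by $C_H$. In particular, effective resistances add in series. If
networks $H_1,\ldots,H_k$ are joined in a ring, then the resulting graph has
\begin{equation}\label{ring}
C=C_{H_1}\cdots C_{H_k}\,(1+Z_{H_1}+\cdots+Z_{H_k}).
\end{equation}

The terms of highest degree belong to classical network theory. Let
$y_e:=1/\rho_e$ be the \emph{conductance} of $e$, and let $T_G(\y)$ be the sum
of $\y^T$ over the spanning trees $T$ of $G$. The top homogeneous part of
$C_G$ is the polynomial $K_G(\br):=\br^E\,T_G(\y)$, of degree
$d:=|E|-|V|+1$.

A \emph{source} is a function $j:V\to\RR$ with sum zero. If $K_G(\br)\neq0$,
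then there is a unique \emph{current} $I$ with source $j$. This is a flow with
net outflow $j(u)$ at each vertex $u$, such that the signed sum of $\rho_eI_e$
around each cycle is zero. (The linear system on the cycle space has
determinant $K_G$.) Its \emph{energy} is
$$\En(G,j):=\sum_{e\in E}\rho_eI_e^2,$$
with no complex conjugation. A source on $G$ gives a source on any contraction
of $G$ by summation. In a network the default source is $+1$ at $s$ and $-1$
at $t$, and its energy is denoted by $R_G$.

We need two classical facts \cite{LP}. \emph{Kirchhoff's formula} says that
$K_GR_G$ is the top homogeneous part of $S_G$, of degree $d+1$.
\emph{Rayleigh monotonicity}, in its exact form, says that
\begin{equation}\label{ray}
\frac{\partial}{\partial\rho_e}\En(G,j)=I_e^2.
\end{equation}
Both are identities of rational functions, so they hold for complex
resistances whenever $K_G\neq0$.

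\section{The Half--Plane Property.}

Call a set of complex numbers \emph{passive} if it lies in an open half--plane
whose boundary passes through the origin. Resistances are passive if and only
if the corresponding conductances are.

\begin{PROP}[\cite{COSW}; see \cite{W2}, Proposition 3.1]\label{hpp}
If $G$ is connected and its conductances are passive, then $T_G(\y)\neq0$.
\end{PROP}

\noindent
The cited statement concerns the right half--plane, and the general case
follows by homogeneity. The proposition applies equally to every connected
minor of $G$.

The next lemma goes from the absence of zeros to a half--plane. A
\emph{subcubic network} is a network with maximum degree at most three in
which both terminals have degree one. Substituting subcubic networks for the
edges of a subcubic network gives another one.

Call $\omega\in\CC$ \emph{zero--free} if it has a neighbourhood on which
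$C_G(\rho)\neq0$ for every connected subcubic graph $G$. For such an $\omega$,
let
$$\A(\omega):=\{Z_G(\omega):\ G\ \text{is a subcubic network}\}.$$
This set contains $\omega$, and is closed under addition.

\begin{LMA}\label{cone}
If $\omega$ is zero--free, then the convex hull of $\A(\omega)$ does not
contain $0$. Consequently there are real numbers
$\alpha\leq\beta\leq\alpha+\pi$ such that the arguments of the elements of
$\A(\omega)$ form a dense subset of $[\alpha,\beta]$.
\end{LMA}
\begin{proof}
Suppose that $F:=\sum_{i=1}^k a_iZ_{H_i}$ vanishes at $\omega$, where the
$a_i$ are positive and the $H_i$ are subcubic networks. The rational function
$F$ is positive on $(0,\infty)$, so it is not identically zero.

For large $m$, join $\lfloor ma_i\rfloor$ copies of each $H_i$ in a ring. The
resulting graph is subcubic. By (\ref{ring}), its polynomial $C$ vanishes at
every point near $\omega$ at which
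$$\frac1m\left(1+\sum_{i=1}^k\lfloor ma_i\rfloor Z_{H_i}\right)$$
vanishes. These functions converge to $F$ uniformly near $\omega$. By
Hurwitz's theorem they have zeros tending to $\omega$, a contradiction.

The arguments of a convex set that misses the origin form an interval of
length at most $\pi$. Since $\A(\omega)$ is closed under addition, every
rational convex combination of its elements is a positive multiple of one of
its elements. This gives the density.
\end{proof}

\section{Beyond Kirchhoff's Formula.}

For a connected graph $G$ with passive resistances and a source $j$, define
\begin{equation}\label{kappa}
\kappa(G,j):=\sum_{Q}\frac{\y^Q\,T_{G/Q}}{T_G}
\bigl[\En(G,j)-\En(G/Q,j)\bigr].
\end{equation}
The sum is over the edge--sets $Q$ of cycles of $G$, including those of length
two. For a network with its default source we write $\kappa(G)$.

By Proposition \ref{hpp}, $\kappa$ is a continuous function of passive
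resistances. It is homogeneous of degree zero. For positive resistances it is
nonnegative, by Rayleigh monotonicity; what matters for us is its argument
when the resistances are complex. As an example, $N$ parallel edges of equal
resistance have
\begin{equation}\label{par}
\kappa=\binom N2\frac1{N^2}=\frac{N-1}{2N}.
\end{equation}

\begin{LMA}\label{expand}
Let $G$ be a network, and let $F$ be a forest in $G$ containing no path from
$s$ to $t$. Let $z_e=0$ for $e\in F$, and let $\{z_e:\ e\notin F\}$ be passive.
Let $I$ be the current in $G$ for the resistances $\z$. Then, as
$M\to+\infty$,
$$Z_G(M\z+\bb)=M\,R_{G/F}(\z)-\kappa(G/F)+\sum_{e\in E}b_eI_e^2+O(1/M),$$
where $\kappa(G/F)$ is evaluated at $\z$. The estimate is uniform when
$(\z,\bb)$ ranges over a compact set of such pairs.
\end{LMA}
\begin{proof}
Setting $\rho_e=0$ on $F$ turns $C_G$ and $S_G$ into $C_{G/F}$ and $S_{G/F}$,
and contracting $F$ does not change $d$. In particular,
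$K_G(\z)=K_{G/F}(\z)\neq0$ by Proposition \ref{hpp}.

Let $C'$ be the homogeneous part of $C_G$ of degree $d-1$, and let $S'$ be the
homogeneous part of $S_G$ of degree $d$. By Kirchhoff's formula, at
$\br=M\z+\bb$ we have
$$Z_G=R_G+\frac{S'-R_GC'}{K_G}+O(1/M).$$
The function $R_G$ is homogeneous of degree one, so (\ref{ray}) gives
$$R_G(M\z+\bb)=MR_{G/F}(\z)+\sum_eb_eI_e^2+O(1/M).$$
The middle term is homogeneous of degree zero, so it differs by $O(1/M)$ from
its value at $\z$. That value is the same for $G$ as for $G/F$. It therefore
remains to show that $(S'-R_GC')/K_G=-\kappa(G)$ when $F$ is empty.

The surviving subgraphs counted by $C'$ and by $S'$ contain exactly one cycle
$Q$. Contracting $Q$ leaves a spanning tree of $G/Q$ in the first case, and a
two--component spanning forest separating the terminals in the second. Hence
$$C'=\br^E\sum_Q\y^QT_{G/Q}\qquad\text{and}\qquad
S'=\br^E\sum_Q\y^QT_{G/Q}\,R_{G/Q},$$
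where $R_{G/Q}=0$ if $Q$ passes through both terminals. Comparison with
(\ref{kappa}) completes the proof.
\end{proof}

Because $\kappa$ has degree zero, a part of the graph with very small
resistances still makes its full contribution to $\kappa$, although it
contributes almost nothing to the energy.

\begin{LMA}\label{scales}
Let $G$ have passive resistances and a source $j$, and let $H$ be a connected
induced subgraph of $G$. For $u\in V(H)$, let $j'(u)$ be $j(u)$ minus the net
outflow from $u$ along edges outside $H$, computed from the current in $G/H$.
Let $G_\varepsilon$ be $G$ with the resistances in $H$ multiplied by
$\varepsilon>0$. Then
$$\lim_{\varepsilon\to0}\kappa(G_\varepsilon,j)=\kappa(G/H,j)+\kappa(H,j').$$
\end{LMA}

\noindent
Here $j'$ may be complex; currents, energies and $\kappa$ extend to complex
sources by the same formulas.

\begin{proof}
Let $h:=|V(H)|$. A spanning tree of $G$ with the largest possible number of
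edges in $H$ consists of a spanning tree of $H$ and a spanning tree of $G/H$.
Thus
\begin{equation}\label{lead}
T_{G_\varepsilon}=\varepsilon^{1-h}\bigl(T_HT_{G/H}+O(\varepsilon)\bigr),
\end{equation}
and similarly for every contraction of $G$. By Proposition \ref{hpp} the
leading coefficients do not vanish. So $\kappa(G_\varepsilon,j)$ has a Laurent
expansion in $\varepsilon$ whose coefficients are rational functions of the
resistances, regular at passive points. It is therefore enough to treat
positive resistances.

As $\varepsilon\to0$, the current outside $H$ tends to the current in $G/H$,
and the current inside $H$ tends to the current with source $j'$. By
(\ref{ray}),
\begin{equation}\label{energy}
\En(G_\varepsilon,j)=\En(G/H,j)+\varepsilon\,\En(H,j')+O(\varepsilon^2).
\end{equation}
We now consider the terms of (\ref{kappa}) in turn.

First let $Q$ lie in $H$. Apply (\ref{lead}) and (\ref{energy}) both to $G$
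and to $G/Q$. The weight $\y^QT_{G/Q}/T_G$ becomes
$\varepsilon^{-1}(\y^QT_{H/Q}/T_H+O(\varepsilon))$, and the difference of
energies becomes
$\varepsilon[\En(H,j')-\En(H/Q,j')]+O(\varepsilon^2)$. These terms sum to
$\kappa(H,j')$ in the limit.

Next let $Q$ be vertex--disjoint from $H$. Its term tends to the term of the
same cycle in $\kappa(G/H,j)$.

In the remaining case $Q$ meets $H$ in $c\geq1$ disjoint paths, possibly
trivial, with $p$ vertices in all. Then $\y^Q$ has order $\varepsilon^{c-p}$
and $T_{G/Q}$ has order $\varepsilon^{p-h}$, so the weight of $Q$ has order
$\varepsilon^{c-1}$. The energies are bounded, so only $c=1$ survives. In that
case $Q$ consists of a cycle $\overline Q$ of $G/H$ through the contracted
vertex, together with a path $P$ in $H$ joining two vertices determined by
$\overline Q$. The term of $Q$ tends to $\y^PT_{H/P}/T_H$ times the term of
$\overline Q$ in $\kappa(G/H,j)$. Each spanning tree of $H$ contains exactly
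one such path, so $\sum_P\y^PT_{H/P}=T_H$. This accounts for the rest of
$\kappa(G/H,j)$.
\end{proof}

We now define the network on which the proof rests. Fix integers $N\geq2$ and
$L\geq1$, positive numbers $\lambda_1,\ldots,\lambda_{L+1}$ with sum $N$, and
a passive pair $z,w$. The network $\Gamma(z,w)$ consists of $N$ paths
$$s=a_{i,0},\ a_{i,1},\ \ldots,\ a_{i,L},\ a_{i,L+1}=t\qquad(1\leq i\leq N),$$
called \emph{rails}, and $L$ further vertices $h_1,\ldots,h_L$, called
\emph{hubs}. The rail edge $a_{i,l-1}a_{i,l}$ has resistance $\lambda_lz$. The
hub $h_l$ is joined to each $a_{i,l}$ by a \emph{cross edge} of resistance
$\lambda_lw$.

The flow with value $1/N$ on each rail edge and $0$ on each cross edge
satisfies Kirchhoff's laws, so it is the current. Hence
\begin{equation}\label{balanced}
R_{\Gamma(z,w)}=z,
\end{equation}
whatever the value of $w$. The correction term, however, does depend on $w$.
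Put
$$\kappa_N(x):=\frac{(N-1)\,x\,(Nx+2)}{2N^2(1+x)^2}.$$

\begin{LMA}\label{rails}
Given $N$, $L$ and a passive pair $z,w$, the $\lambda_l$ can be chosen to be
dyadic rationals such that
$$\bigl|\kappa(\Gamma(z,w))-L\,\kappa_N(z/w)\bigr|\leq1.$$
\end{LMA}
\begin{proof}
Let $x:=z/w$. Let $G_l$ be the subgraph induced by $s$ and the vertices
$a_{i,k}$ and $h_k$ with $1\leq k\leq l$. Let $j_l$ be the source equal to $1$
at $s$ and to $-1/N$ at each $a_{i,l}$.

The graph $G_l/G_{l-1}$ is $K_{2,N}$, with $s$ and $h_l$ on one side. To
compute its $\kappa$, scale the conductances to be $1$ at $s$ and $x$ at
$h_l$. Then $T=Nx(1+x)^{N-1}$, and the energy of $j_l$ is $1/N$. There are
$\binom N2$ cycles. Each has $\y^Q=x^2$, and its contraction has tree
polynomial $(1+x)^{N-2}$ and energy $(N-2)/(N^2(1+x))$. Therefore
$$\kappa(G_l/G_{l-1},j_l)=\binom N2\frac{x}{N(1+x)}
\left[\frac1N-\frac{N-2}{N^2(1+x)}\right]=\kappa_N(x).$$
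For $l\geq2$, the source induced on $G_{l-1}$ as in Lemma \ref{scales} is
$j_{l-1}$.

Start with $\lambda_1=1$. For $l=2,\ldots,L$ in turn, put $\lambda_l=1$ and
multiply $\lambda_1,\ldots,\lambda_{l-1}$ by a small power of two. By Lemma
\ref{scales} we can arrange that $\kappa(G_l,j_l)$ is within $1/(2L)$ of
$\kappa(G_{l-1},j_{l-1})+\kappa_N(x)$. Later rescalings do not affect this, by
homogeneity.

Finally, multiply $\lambda_1,\ldots,\lambda_L$ by a small power of two and put
$\lambda_{L+1}:=N-(\lambda_1+\cdots+\lambda_L)$. The graph $\Gamma/G_L$
consists of $N$ parallel edges, and the source induced on $G_L$ is $j_L$. By
Lemma \ref{scales}, homogeneity and (\ref{par}), we can arrange that
$\kappa(\Gamma)$ is within $1/(2L)$ of $\kappa(G_L,j_L)+(N-1)/(2N)$. The $L$
errors total at most $1/2$, and $(N-1)/(2N)<1/2$.
\end{proof}

\section{Graphs of degree three.}

Throughout this section $\omega$ is a zero--free point, $\A:=\A(\omega)$, and
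$$B:=1+4|\omega|.$$

To keep the degrees small we use the following operation. \emph{Spreading} a
vertex of degree $2^k$ means replacing it by a complete binary tree with $2^k$
leaves and one extra pendant edge at the root. Each leaf receives one of the
old edges. If the vertex was a terminal, then the free end of the pendant edge
becomes the new terminal.

The new edges are ordinary edges of resistance $\omega$. In Lemma
\ref{expand} they will form the forest $F$, with $z_e=0$ and $b_e=\omega$.
Suppose that a unit current leaves a terminal evenly along its $2^k$ edges.
Then the new edges have
\begin{equation}\label{spread}
\sum_eI_e^2=1+\frac12+\cdots+\frac1{2^k}<2.
\end{equation}
If none of the old edges at a vertex carries current, then none of the new
ones does.

\begin{LMA}\label{fraction}
Let $\lambda>0$ be a dyadic rational. If $\zeta\in\A$ and $|\zeta|$ is large
enough in terms of $\lambda$ and $\omega$, then $\A$ contains a point within
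distance $B$ of $\lambda\zeta$.
\end{LMA}
\begin{proof}
Write $\lambda=p/2^k$. Join $s$ to $t$ by $2^k$ parallel edges, spread both
terminals, and replace each of the parallel edges by a subcubic network of
effective resistance $p\zeta$. The result is a subcubic network. Apply Lemma
\ref{expand} with $M=|\zeta|$. By (\ref{par}) and (\ref{spread}), the
effective resistance differs from $\lambda\zeta$ by at most
$1/2+4|\omega|+O(1/M)$, uniformly in the argument of $\zeta$.
\end{proof}

It is important that the error $B$ does not depend on $\lambda$. We can now
move any large element of $\A$ sideways.

\begin{PROP}\label{push}
Let $|u|=1$ and $w\in\A$. Assume that $u/w$ is not a negative real number and
that $\im(u/w^2)\neq0$, and let $\sigma=\pm1$ be the sign of $\im(u/w^2)$.
Then there are positive constants $\eta$, $M_0$ and $B_0$ with the following
property. For every $\zeta\in\A$ with $|\zeta|\geq M_0$ and
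$\bigl|\zeta/|\zeta|-u\bigr|\leq\eta$, there is a $\zeta'\in\A$ such that
$$|\zeta'-\zeta|\leq B_0\qquad\text{and}\qquad
\sigma\,\im\frac{\zeta'-\zeta}{u}\leq-1.$$
\end{PROP}
\begin{proof}
We first choose the parameters. For a positive integer $\ell$ put
$x:=u/(\ell w)$. Since $x^2/u=u/(\ell w)^2$, we can fix $\ell$ so large that
$$\sigma\,\im\frac{x^2}{2(1+x)^2u}>0.$$
As $N\to\infty$ we have $\kappa_N(x)\to x^2/(2(1+x)^2)$. So we can fix $L$,
and then a power of two $N\geq\max(L,2)$, such that
\begin{equation}\label{gain}
\sigma L\,\im\frac{\kappa_N(x)}{u}\geq3B+4.
\end{equation}
Choose $\lambda_1,\ldots,\lambda_{L+1}$ by Lemma \ref{rails} for the passive
pair $u,\ell w$. Finally choose $\eta$ so small that, whenever
$|z-u|\leq\eta$, the pair $z,\ell w$ is passive and
\begin{equation}\label{near}
\bigl|\kappa(\Gamma(z,\ell w))-L\kappa_N(x)\bigr|\leq2.
\end{equation}

Now let $\zeta$ be as in the statement, and write $\zeta=Mz$ with $M=|\zeta|$.
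In the graph $\Gamma$, spread the two terminals and all the hubs. The vertices
$a_{i,l}$ with $1\leq l\leq L$ already have degree three. Replace each rail
edge $a_{i,l-1}a_{i,l}$ by a subcubic network whose effective resistance is
within $B$ of $M\lambda_lz$; this is possible by Lemma \ref{fraction} if $M_0$
is large. Replace each cross edge at $h_l$ by $\lceil M\lambda_l\ell\rceil$
copies, in series, of a subcubic network of effective resistance $w$. Its
effective resistance is then within $|w|$ of $M\lambda_l\ell w$.

The result is a subcubic network. Let $\zeta'\in\A$ be its effective
resistance. By Lemma \ref{expand} and (\ref{balanced}),
$$\zeta'=\zeta-\kappa(\Gamma(z,\ell w))+\sum_eb_eI_e^2+O(1/M),$$
uniformly in $\zeta$. The cross edges and the trees at the hubs carry no
current. The $N(L+1)$ rail edges contribute at most $N(L+1)B/N^2\leq2B$ to the
modulus of the sum. The trees at the terminals contribute at most
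$4|\omega|\leq B$, by (\ref{spread}).

Take $M_0$ so large that the error term has modulus at most one. Then
(\ref{near}) gives
$$\bigl|\zeta'-\zeta+L\kappa_N(x)\bigr|\leq3B+3.$$
Together with (\ref{gain}), this proves both assertions.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}.]
Suppose that some nonreal $\omega$ is zero--free, and let $\alpha$ and $\beta$
be as in Lemma \ref{cone}. We claim that
\begin{equation}\label{sines}
\sin(\beta-2\theta)\geq0\geq\sin(\alpha-2\theta)
\qquad\text{for all }\theta\in[\alpha,\beta].
\end{equation}

Suppose that the first inequality fails. By density there is a $w\in\A$ whose
argument $\theta\in[\alpha,\beta]$ satisfies $\sin(\beta-2\theta)<0$ and
$\beta-\theta<\pi$. Proposition \ref{push} then applies to $u:=e^{i\beta}$,
with $\sigma=-1$. Put $h(\zeta):=-\im(\zeta/u)$, so that $h\geq0$ on $\A$.

For any $\epsilon>0$ there is a $\zeta\in\A$ with
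$\bigl|\zeta/|\zeta|-u\bigr|\leq\epsilon$, and hence with
$h(\zeta)\leq\epsilon|\zeta|$. Replacing $\zeta$ by an integer multiple, we
may take $|\zeta|$ as large as we like. Each application of Proposition
\ref{push} decreases $h$ by at least one. During
$\lfloor h(\zeta)\rfloor+1$ applications the point moves a total distance of
at most $B_0(\epsilon|\zeta|+1)$. If $\epsilon$ is small and $|\zeta|$ is
large, then the point stays in the region where the proposition applies. We
arrive at a point of $\A$ with $h<0$, a contradiction. The second inequality
in (\ref{sines}) follows in the same way, with $u:=e^{i\alpha}$, $\sigma=1$
and $h(\zeta):=\im(\zeta/u)$.

If $\beta-\alpha=\pi$, then $\beta-2\theta$ runs through a full period, which
contradicts (\ref{sines}). So $\beta-\alpha<\pi$. Taking $\theta=\beta$ in the
first inequality and $\theta=\alpha$ in the second gives
$\sin\beta\leq0\leq\sin\alpha$. Taking $\theta=(\alpha+\beta)/2$ in both gives
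$\sin\alpha\leq0\leq\sin\beta$. Hence $\alpha=\beta$ is a multiple of $\pi$.
This is impossible, because $\omega\in\A$ is not real.

Thus the zeros of $C_G(\rho)$, over connected subcubic graphs $G$, are dense
in $\CC$. Replacing every edge by a path of length $g$ changes $C_G(\rho)$
into $C_G(g\rho)$. So the same is true for subcubic graphs of girth at least
$g$, and (\ref{rel}) gives the first assertion.

For the second, take $g=3$, so that the graphs are simple. While some vertex
has degree less than three, join it by a bridge to the vertex of degree two in
a new copy of $K_4$ with one edge subdivided. This produces a connected simple
cubic graph. Reliability polynomials are multiplicative over blocks, so no
root is lost.
\end{proof}

\section{Graphs of tree--width three.}

When large degrees are allowed there is a more direct construction. Put
$y:=1/q$, so that $\Rel(G;q)$ is $q^{|E|}$ times the sum of $(y-1)^{|A|}$ over
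the connected spanning subgraphs $(V,A)$. For a graph $H$, define
$$P_H(y):=\sum_{A\subseteq E(H)}(-1)^{k(A)}(y-1)^{|A|},$$
where $k(A)$ is the number of components of $(V(H),A)$. This is the Potts
partition function with parameter $-1$. It is not the zero polynomial, since
$P_H(1)=\pm1$. Let $H^{(m)}$ be obtained from $H$ by adding a new vertex,
joined to every old vertex by $m$ parallel edges.

\begin{LMA}\label{apex}
If $P_H(y_0)=0$ and $0<|y_0|<1$, then the graphs $H^{(m)}$ have reliability
roots tending to $1/y_0$ as $m\to\infty$.
\end{LMA}
\begin{proof}
A spanning subgraph of $H^{(m)}$ is connected if and only if each component of
its restriction to $H$ is joined to the new vertex. So the sum of
$(y-1)^{|A|}$ over these subgraphs equals
$$\sum_{A\subseteq E(H)}(y-1)^{|A|}\prod_{W}\left(y^{m|W|}-1\right),$$
where $W$ runs over the vertex--sets of the components of $(V(H),A)$. This
tends to $P_H(y)$ locally uniformly on $|y|<1$. Apply Hurwitz's theorem.
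\end{proof}

If $H$ is a series--parallel network, then $H^{(m)}$ is $2$--connected and has
tree--width at most three. Write $P_H=P^{c}+P^{s}$ according to whether $A$
connects or separates the terminals, and put
$$Y_H:=1-\frac{P^c}{P^s}\qquad\text{and}\qquad
\tau_H:=\frac{P^c}{P_H}=\frac{1-Y_H}{2-Y_H}.$$
A single edge has $Y=y$. Counting components shows that $Y$ is multiplicative
under parallel composition and that $\tau$ is multiplicative under series
composition. Let $\Theta_{\ell,N}(H)$ be the parallel composition of $N$
chains, each consisting of $\ell$ copies of $H$ in series. Then
\begin{equation}\label{theta}
Y_{\Theta_{\ell,N}(H)}=\left(\frac{1-2\tau_H^\ell}{1-\tau_H^\ell}\right)^N.
\end{equation}
Since $P_H=P^s\,(2-Y_H)$, the polynomial $P_H$ vanishes wherever $Y_H=2$.

\begin{proof}[Proof of Theorem \ref{growth}.]
(a) Let $U$ be an open disc whose closure lies in $0<|y|<1$. On $U$ the
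function $\tau:=(1-y)/(2-y)$ is nonconstant and nonzero, and $|\tau|$ is
bounded by a constant less than one. So for large $\ell$ the function
$\tau^\ell$ is small on $U$ and takes both positive and negative real values
there. The function $(1-2\tau^\ell)/(1-\tau^\ell)$ then takes a value in
$(0,1)$ and a value greater than one. Its image is open and connected, so it
contains a neighbourhood of a point of the unit circle. For large $N$ it
therefore contains an $N$--th root of $2$. By (\ref{theta}), with $H$ a single
edge, some series--parallel network has a zero of $P$ in $U$. Now apply Lemma
\ref{apex}.

(b) Put $D:=100\cdot3^{100}$. We construct series--parallel networks $H_k$,
with at most $D^k$ edges, whose functions $Y_k:=Y_{H_k}$ satisfy
\begin{equation}\label{ind}
0\leq Y_k(0)\leq\frac12\qquad\text{and}\qquad|Y_k'(0)|\geq2^k.
\end{equation}
Let $H_0$ be a single edge. Given $H_k$, we have
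$1/3\leq\tau_{H_k}(0)\leq1/2$. Put
$$\xi:=\tau_{H_k}(0)^{100},\qquad N:=\lceil1/\xi\rceil\leq3^{100},\qquad
H_{k+1}:=\Theta_{100,N}(H_k).$$
Then $1\leq N\xi\leq1+\xi$ and $1-2\xi\leq(1-2\xi)/(1-\xi)\leq1-\xi$, so
$e^{-3}\leq Y_{k+1}(0)\leq e^{-1}$. Differentiating (\ref{theta}) at $y=0$
gives
$$\left|\frac{Y_{k+1}'(0)}{Y_k'(0)}\right|
=\frac{100\,N\xi\,Y_{k+1}(0)}{(1-\xi)(1-2\xi)(1-Y_k(0))(2-Y_k(0))}
\geq50e^{-3}>2.$$
This proves (\ref{ind}).

By the theorems of Montel and Marty there is an absolute constant $c$ such
that every meromorphic function $f$ on $|y|<r$ which omits the values $2$,
$\sqrt2$ and $-\sqrt2$ satisfies $|f'(0)|/(1+|f(0)|^2)\leq c/r$. By
(\ref{ind}), $Y_k$ therefore takes one of these three values at a point $y_0$
with $0<|y_0|<2c\cdot2^{-k}$. So $P_H(y_0)=0$, where $H$ is either $H_k$ or
two copies of $H_k$ in parallel.

For large $k$, Lemma \ref{apex} now gives a graph $H^{(m)}$ with at most
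$2D^k+2$ vertices and a reliability root of modulus greater than $2^k/(2c)$.
Any positive $\delta<\log2/\log D$ will do.
\end{proof}

We have made no attempt to optimize $\delta$, and the true exponent, which is
at most one by Theorem 1.2, is not determined here. Both of our constructions
contain large complete bipartite minors. They leave open whether the
reliability roots of planar graphs are bounded.

\end{document}
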